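\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{fullpage}
\usepackage[bookmarks=false,colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ot}{\leftarrow}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{observation}{Observation}[section]

\title{Simple Proofs for Removable Online Knapsack Problems\\ with a Resource Buffer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give short proofs of the main results of Han, Kawase, Makino, and Yokomaku on online knapsack problems with a buffer of capacity $R$ and removable items.
For the proportional case with $1\le R\le 3/2$, they determined the optimal competitive ratio by means of four algorithms, each with its own case analysis.
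We show that one algorithm is optimal on the whole interval, and we analyze it by comparing both its outcome and the optimum with the size of a single item.
For the general case, we obtain their ratio $1+O(\log R/R)$ from a two-line eviction rule and one exchange argument.
All the accompanying lower bounds are proved as well.
\end{abstract}

\section{Introduction}
In the \emph{online knapsack problem with a resource buffer}~\cite{HKMY}, items are presented one at a time to an algorithm that owns a buffer of capacity $R\ge 1$.
The algorithm may store the current item and, in the \emph{removable} setting studied here, throw stored items away.
An item that has been rejected or thrown away is lost.
When the input ends, the algorithm fills a knapsack of capacity $1$ from its buffer and earns the value of the packed items.
The problem is \emph{proportional} if the value of every item equals its size, and \emph{general} otherwise.

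For example, consider the proportional problem with $R=1.2$, and let items of sizes $0.7$ and $0.55$ arrive.
Only one of them can be stored.
The first is the better choice if the input ends now.
The second is better if an item of size $0.45$ follows.
Thus the buffer must hold both a good present solution and items that combine well with future ones.

\subsection*{Related work}
Without removal and without a buffer, no constant competitive ratio is possible~\cite{MV}.
Iwama and Taketomi~\cite{IT} introduced removal and found the optimal ratio $(1+\sqrt5)/2$ for the proportional case with $R=1$.
Iwama and Zhang~\cite{IZ} studied the model in which the online knapsack itself has capacity $R$.
Han, Kawase, Makino, and Yokomaku~\cite{HKMY} introduced the buffer model.
Their principal results concern the removable setting; the non-removable setting is settled there by arguments of a few lines, and we do not revisit it.
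Later papers let the algorithm postpone or revise decisions in other ways, by reservation~\cite{BGLMR} or by recourse~\cite{BKMRSW,FGPP}.
We know of no other proof of the two theorems below.

\subsection*{Our results}
We reprove every bound of~\cite{HKMY} for the removable setting (see Table~\ref{table:summary}).
To state the first main theorem, define the strictly increasing, left-continuous function
\[
\beta(r)\coloneqq
\begin{cases}
r+r^2 & \text{if } \frac{\sqrt5-1}{2}\le r\le \frac{1}{\sqrt2},\\
4r^2-r & \text{if } \frac{1}{\sqrt2}< r\le \sqrt3-1,\\
2r & \text{if } \sqrt3-1<r<1.
\end{cases}
\]

\begin{theorem}[\cite{HKMY}]\label{thm:main1}
For $1\le R\le 3/2$, the competitive ratio of the proportional\&removable problem is $1/r^*$, where $r^*\coloneqq\max\{r\mid \beta(r)\le R\}$.
\end{theorem}

\begin{theorem}[\cite{HKMY}]\label{thm:main2}
As $R\to\infty$, the competitive ratio of the general\&removable problem is at most $1+O(\log R/R)$.
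\end{theorem}

Solving $\beta(r)=R$ gives the first, third, and fifth rows of Table~\ref{table:summary}, and the two jumps of $\beta$ give the second and fourth rows.

\begin{table}[ht]
\centering
\caption{Competitive ratios in the removable setting. The lower bounds for arbitrary $R$ are stated in~\cite{HKMY} in the slightly weaker forms $1+\frac1{\lceil 2R\rceil+1}$ and $1+\frac1{R+1}$.}\label{table:summary}
\smallskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}\toprule
variant & $R$ & competitive ratio & Theorems\\\midrule
prop. & $[1,\frac{1+\sqrt2}{2}]$ & $\frac{1+\sqrt{4R+1}}{2R}$ & \ref{thm:prop_lower}, \ref{thm:prop_upper}\\
 & $[\frac{1+\sqrt2}{2},2-\frac{\sqrt2}{2}]$ & $\sqrt2$ & \ref{thm:prop_lower}, \ref{thm:prop_upper}\\
 & $[2-\frac{\sqrt2}{2},17-9\sqrt3]$ & $\frac{\sqrt{16R+1}-1}{2R}$ & \ref{thm:prop_lower}, \ref{thm:prop_upper}\\
 & $[17-9\sqrt3,2\sqrt3-2]$ & $\frac{1+\sqrt3}{2}$ & \ref{thm:prop_lower}, \ref{thm:prop_upper}\\
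 & $[2\sqrt3-2,\frac32]$ & $\frac2R$ & \ref{thm:prop_lower}, \ref{thm:prop_upper}\\
 & $[1,\infty)$ & between $1+\frac{1}{\lceil 2R\rceil}$ and $1+O(\frac{\log R}{R})$ & \ref{thm:prop_any}, \ref{thm:gen_upper}\\\midrule
gen. & $(1,2)$ & $\max\{2,\frac1{R-1}\}$ & \ref{thm:gen_lower1}, \ref{thm:gen_lower2}, \ref{thm:greedy}\\
 & $(1,\infty)$ & between $1+\frac1{\lfloor R\rfloor}$ and $1+O(\frac{\log R}{R})$ & \ref{thm:gen_lower1}, \ref{thm:gen_upper}\\\bottomrule
\end{tabular}
\end{table}

The simplification lies in the upper bounds.
For Theorem~\ref{thm:main1}, the proof in~\cite[Section~6]{HKMY} uses four algorithms, up to six size classes, twelve lemmas, and thirteen observations.
Our algorithm protects at most three medium items and evicts arbitrary other medium items, but only when the buffer overflows.
Its analysis rests on two lemmas in terms of the size $a$ of the smallest medium item.
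In the essential case, the medium items give the optimum less than $2(r-a)$, while any overflow leaves the algorithm at least $2r(r-a)$.
The target window $[r,1]$ and the treatment of small items come from~\cite{IT}.
The idea of keeping the smallest medium item together with a lightest set above a threshold comes from~\cite{HKMY}.
Largest items of a size class are also kept in~\cite{FGPP}, in a different model.

For Theorem~\ref{thm:main2}, we round values geometrically and prefer small items within a value class, as in~\cite{HKMY}.
However, our algorithm needs no separate store for small items and no moving range of classes.
In the analysis we let items of low value be packed fractionally, and then no eviction loses anything.
Rounding and the greedy treatment of such items are classical in offline approximation schemes~\cite{IK,MH}.

The lower bounds are included to make the paper self-contained.
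Their adversaries are those of~\cite{HKMY}, streamlined and, in Theorem~\ref{thm:gen_lower1}, merged.

\section{Preliminaries}
An item $e$ has size $s(e)\in(0,1]$ and value $v(e)$, and is sometimes written as $(s(e),v(e))$.
Items of value $0$ can be rejected, so we assume $v(e)>0$.
Both functions extend additively to sets.
A set is \emph{feasible} if its size is at most $1$, and two items \emph{fit together} if they form a feasible set.

For an input $I=(e_1,\dots,e_n)$, let $B_i$ be the content of the buffer after round $i$, with $B_0=\emptyset$, and let $A_i\coloneqq B_{i-1}\cup\{e_i\}$ be the items \emph{at hand} in round $i$.
An algorithm must choose $B_i\subseteq A_i$ with $s(B_i)\le R$.
We write $\ALG(I)$ and $\OPT(I)$ for the largest values of feasible subsets of $B_n$ and of $I$, respectively.
The competitive ratio of an algorithm is $\sup_I\OPT(I)/\ALG(I)$, and that of a problem is the infimum of this quantity over deterministic online algorithms.

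\section{General\&Removable Case}
In this section, we prove Theorem~\ref{thm:main2} and the last two rows of Table~\ref{table:summary}.

\subsection{Lower bounds}
\begin{theorem}\label{thm:gen_lower1}
For $R\ge1$, the competitive ratio of the general\&removable problem is at least $1+1/\lfloor R\rfloor$.
\end{theorem}
\begin{proof}
Let $h\coloneqq\lfloor R\rfloor$ and let $k\ge 4h$ be an integer.
Present $e_j=(1-(k+1-j)\delta,\,j)$ for $j=1,\dots,k$.
Here $\delta>0$ is so small that no two of these items fit together and the buffer holds at most $h$ of them.
Let $p$ be the largest stored value, or $0$ if the buffer is empty.
If $p\le k/2$, the ratio is already at least $2$.
Otherwise, the list consisting of $0$ and the stored values has consecutive members $t'<t$ with $t-t'\ge p/h>2$.
Present $(1-s(e_{t-1}),\,p-t')$.
This item fits only with stored items of value at most $t'$, so $\ALG(I)\le p$.
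With $e_{t-1}$ it gives $\OPT(I)\ge p+p/h-1$.
The ratio is thus at least $1+1/h-2/k$, and $k$ is arbitrary.
\end{proof}

The next bound goes back to Iwama and Zhang~\cite{IZ}.
\begin{theorem}\label{thm:gen_lower2}
For $1<R<2$, the competitive ratio of the general\&removable problem is at least $1/(R-1)$.
\end{theorem}
\begin{proof}
Let $k$ be a positive integer.
Present $(1,1)$, which the algorithm must store.
Then, for $d=1,\,1+\frac1k,\,(1+\frac1k)^2,\dots$, present a batch of $k$ items $(1/k,d/k)$.
Stop as soon as the first item is discarded or a batch with $d\ge1/(R-1)$ is complete.
At that moment the stored batch items have total size at most $R-1+\frac1k$, so in both cases $\ALG(I)\le(R-1+\frac1k)d$.
The previous batch, or the first item if $d=1$, shows that $\OPT(I)\ge d/(1+\frac1k)$.
Let $k\to\infty$.
\end{proof}

\subsection{Upper bounds}
Let $R\ge6$, $m\coloneqq\lfloor R/2\rfloor-1$, and $q\coloneqq m^{1/m}$.
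Let $w(e)$ be $v(e)$ rounded down to an integer power of $q$.
A \emph{class} consists of all items with the same rounded value, and the \emph{rounded density} of $e$ is $w(e)/s(e)$.
We consider Algorithm~\ref{alg:gen}.

\begin{algorithm}[htb]
\caption{$(1+O(\log R/R))$-competitive algorithm (round $i$)}\label{alg:gen}
$B_i\ot A_i$\;
\While{$s(B_i)>R$}{
  \leIf{some class $C$ has $s(B_i\cap C)>2$}{$E\ot B_i\cap C$}{$E\ot B_i$}
  remove from $B_i$ an item of $E$ with the lowest rounded density\;
}
\end{algorithm}

\begin{theorem}\label{thm:gen_upper}
For $R\ge 6$, Algorithm~\ref{alg:gen} satisfies $\ALG(I)\ge\bigl(1-\frac{1+\ln m}{m}\bigr)\OPT(I)$ for every input $I$.
In particular, Theorem~\ref{thm:main2} holds.
\end{theorem}
\begin{proof}
Let $V\coloneqq\OPT(I)$, and call an item $e$ \emph{cheap} if $w(e)\le V/m$.
All other rounded values lie in $(V/m,V]$, so they form at most $m$ classes.
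A \emph{packing} is a vector $x\in[0,1]^I$ with $\sum_e s(e)x_e\le1$ in which only cheap items have fractional coordinates.
Its \emph{worth} is $\sum_e w(e)x_e$.
An optimal solution is a packing of worth at least $V/q$.
We follow the run and update this packing so that it avoids all removed items and its worth never decreases.

Suppose that an item $e$ with $x_e>0$ is removed.
If $E$ was chosen within a class, let $D\coloneqq E\setminus\{e\}$.
Otherwise, let $D$ be the set of cheap items in $E\setminus\{e\}$.
We have $s(D)>2-1$ in the first case and $s(D)>R-2m-1\ge1$ in the second.
Hence $x$ leaves a part of $D$ of size more than $s(e)x_e$ unused.
Moreover, no item of $D$ has lower rounded density than $e$.
If all items of $D$ are cheap, we replace $e$ by an equal size of this unused part.
If not, then $D$ lies in the class of $e$, and this class is not cheap.
Thus $x_e=1$ and $x_f=0$ for some $f\in D$, and we replace $e$ by $f$, which has the same rounded value and no larger size.

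At the end, the packing uses only items of $B_n$.
While two coordinates are fractional, shift size from the item of lower rounded density to the other until one of the two coordinates is integral.
Then drop the remaining fractional item, if any, which is cheap.
This leaves a feasible subset of $B_n$ of value at least $V/q-V/m$.
Finally, $1/q=\exp(-\frac{\ln m}{m})\ge 1-\frac{\ln m}{m}$.
\end{proof}

For $R<2$ a plain greedy rule is optimal, as in~\cite{HKMY}.
\begin{theorem}\label{thm:greedy}
For $1<R<2$, the algorithm that removes an item of lowest density $v/s$ while the buffer overflows (the latest one in case of ties) is $\max\{2,1/(R-1)\}$-competitive.
\end{theorem}
\begin{proof}
Sort the input by non-increasing density, with ties in order of arrival.
An item is removed only if it and its predecessors in this order have total size more than $R$.
Hence the longest feasible prefix $P$ lies in $B_n$.
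If $P$ is the whole input, we are done; otherwise let $f$ be the next item.
If $f\in B_n$, then $\OPT(I)\le v(P)+v(f)\le2\ALG(I)$.
If $f\notin B_n$, then $s(P)>R-1$ and $\OPT(I)\le v(P)/s(P)\le \ALG(I)/(R-1)$.
\end{proof}

\section{Proportional\&Removable Case}
In this section, we write an item and its size with the same letter.
Theorem~\ref{thm:main1} follows from Theorem~\ref{thm:prop_lower}, by letting $r$ decrease to $r^*$, and from Theorem~\ref{thm:prop_upper} with $r=r^*\le 3/4$.

\subsection{Lower bound for \texorpdfstring{$1\le R\le 3/2$}{small R}}
\begin{theorem}\label{thm:prop_lower}
If $\frac{\sqrt5-1}{2}\le r<1$ and $R<\beta(r)$, then the competitive ratio of the proportional\&removable problem is at least $1/r$.
\end{theorem}
\begin{proof}
Suppose that an algorithm has a smaller ratio.
Then, for all small $\delta>0$, it satisfies $\ALG(I)>(r+\delta)\OPT(I)$ on every nonempty input.
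Put
\[
u\coloneqq1-r+\delta,\qquad y\coloneqq2r-1,\qquad z\coloneqq2ry-u .
\]
For $r>1/\sqrt2$ and small $\delta$, we have $1-r<u<y<r^2$ and $u<z$.

Each row of Table~\ref{table:adv} describes a round in which all items at hand are among those in the first column.
If the item in the second column is absent from the buffer after this round, the adversary ends the input as shown, and $\ALG(I)\le(r+\delta)\OPT(I)$.
So that item must be kept.
Each bound on $\ALG(I)$ is read off from at most three remaining items, using the inequalities above and those in the relevant case below.

\begin{table}[ht]
\centering
\caption{Items that must be kept.}\label{table:adv}
\smallskip
\begin{tabular}{cccccc}\toprule
row & at hand & missing & last item & $\OPT(I)\ge$ & $\ALG(I)\le$\\\midrule
1 & $r,r^2$ & $r$ & none & $r$ & $r^2$\\
2 & & $r^2$ & $1-r^2$ & $1$ & $r$\\\midrule
3 & $r,u,y$ & $r$ & $1-r$ & $1$ & $r+\delta$\\
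4 & & $u$ & $1-u$ & $1$ & $r$\\
5 & & $y$ & $1-r^2$ & $1$ & $r+\delta$\\\midrule
6 & $r,u,z$ & $r$ & none & $2y$ & $2ry$\\
7 & & $u$ & $1-u$ & $1$ & $r$\\
8 & & $z$ & $1-u-z$ & $1$ & $r$\\\midrule
9 & $r,r^2,y$ & $r$ & none & $r$ & $r^2$\\
10 & & $y$ & $1-y$ & $1$ & $r$\\\bottomrule
\end{tabular}
\end{table}

\begin{description}
\item[Case 1:] Suppose that $r\le1/\sqrt2$. Note that $1-r^2\le r$.
Present $r,r^2$.
By rows 1 and 2, both are kept, so $R\ge r+r^2$.

\item[Case 2:] Suppose that $1/\sqrt2<r\le\sqrt3-1$.
Then $2y<1$, $u+z=2ry<r$, and $R<2r$.
Present $r,u,y,y,z$.
By rows 3 and 4, the items $r$ and $u$ are kept in the third and fourth rounds.
Since $r+u+y>2r$, both copies of $y$ are lost, although they give $\OPT(I)\ge 2y$.
By rows 6--8, the fifth round keeps $r,u,z$, so $R\ge r+2ry=4r^2-r$.

\item[Case 3:] Suppose that $r>\sqrt3-1$. Then $r^2+y>1$.
Present $r,r^2,y,u$.
By rows 9 and 10, the third round keeps $r$ and $y$.
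The item $r^2$ is lost because $r+r^2+y>2r>R$.
By rows 3--5, the fourth round keeps $r,u,y$ (in row 5 the optimum uses the lost item), so $R>2r$.
\end{description}
Each case contradicts $R<\beta(r)$.
\end{proof}

\subsection{Upper bound for \texorpdfstring{$1\le R\le 3/2$}{small R}}
Let $\frac{\sqrt5-1}{2}\le r\le\frac34$ and $R\ge\beta(r)$, and put $c\coloneqq R-r$.
We use only the following three consequences of $R\ge\beta(r)$, which are immediate on each piece of $\beta$:
\begin{gather}
c\ge r^2,\label{eq:c1}\\
\max\{c,\,2(1-r)\}\ge 2r(2r-1),\label{eq:c2}\\
c\ge r\quad\text{if}\quad 2r-1>1-r^2.\label{eq:c3}
\end{gather}

A set is \emph{good} if its size lies in $[r,1]$.
An item $e$ is \emph{small} if $e\le1-r$ and \emph{medium} if $1-r<e<r$; any other item is a good set by itself.
A medium item is \emph{light} if $e<2r-1$.
A \emph{block} is either a single medium item of size at least $r^2$ or a pair of medium items that fit together.
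Every block has size at least $2r-1$, since $r^2\ge2r-1$ and $2(1-r)\ge 2r-1$.
We consider Algorithm~\ref{alg:prop}, in which an object that does not exist is skipped.

\begin{algorithm}[htb]
\caption{$1/r$-competitive algorithm for $R\ge\beta(r)$ (round $i$)}\label{alg:prop}
\eIf{$A_i$ has a good subset $G$}{$B_i\ot G$\;}{
  protect a smallest medium item $a_i$ of $A_i$\;
  protect a block $T_i\subseteq A_i$ of minimum size, containing $a_i$ if possible\;
  \lIf{$c\ge r$}{protect a largest light item of $A_i$}
  $B_i\ot A_i$\;
  \lWhile{$s(B_i)>R$}{remove from $B_i$ any medium item not protected in this round}
}
\end{algorithm}

\begin{theorem}\label{thm:prop_upper}
If $\frac{\sqrt5-1}{2}\le r\le\frac34$ and $R\ge\beta(r)$, then Algorithm~\ref{alg:prop} is $1/r$-competitive for the proportional\&removable problem.
\end{theorem}

We begin with a round that has no good set at hand.
\begin{observation}\label{obs:round}
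Suppose that $A_i$ has no good subset.
\begin{enumerate}
\item[(i)] A feasible subset of $A_i$ has size less than $r$, even after all small items of $A_i$ are added to it.
\item[(ii)] Two medium items of $A_i$ fit together if and only if both are light.
\item[(iii)] The while loop always finds an item to remove.
\end{enumerate}
\end{observation}
\begin{proof}
(i) Add the small items one at a time; the size cannot jump over $[r,1]$.

(ii) If they fit together, their sum is less than $r$, so each is less than $r-(1-r)$.
Conversely, $2(2r-1)\le1$.

(iii) By (i), $T_i$ and the small items have total size less than $r$.
It remains to show that the other protected items have total size at most $c$.
If $c\ge r$, this holds because they form a feasible set by (ii).
If $c<r$, the only candidate is $a_i$.
If $a_i\ge r^2$, then $\{a_i\}$ is a minimum block and so $a_i\in T_i$; otherwise $a_i<c$ by~\eqref{eq:c1}.
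\end{proof}

Once a good set is at hand, every later buffer is good, and $\ALG(I)\ge r\ge r\cdot\OPT(I)$.
\emph{From now on we assume that no $A_i$ has a good subset.}

\begin{observation}\label{obs:keep}
Among the items $e_1,\dots,e_i$, the buffer $B_i$ contains all small items, a smallest medium item, and, if $c\ge r$, a largest light item.
For every block $Z\subseteq\{e_1,\dots,e_i\}$, it contains a block of size at most $s(Z)$.
\end{observation}
\begin{proof}
The first sentence follows by induction.
When the last item of $Z$ arrives, it forms a block of size at most $s(Z)$, either alone or with the smallest stored medium item.
From then on, every round protects a minimum block.
\end{proof}

Let $a$ be a smallest medium item of the input, chosen in $B_n$, and let $W$ be the largest size of a feasible set of medium items in $B_n$.
The next two lemmas bound the optimum and the outcome in terms of $a$.

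\begin{lemma}\label{lem:opt}
Every feasible set $X$ of at least two medium items of the input satisfies $s(X)<2(r-a)$.
\end{lemma}
\begin{proof}
Let $e$ be the last item of $X$ to arrive.
If $X\setminus\{e\}$ were a block, the buffer would contain a block $T$ with $s(T)+e\le1$ on the arrival of $e$.
Since $s(T)+e>(2r-1)+(1-r)=r$, this would be a good set.
As medium items exceed $1/4$, we have $|X|\le3$, and hence $X=\{x,e\}$ with $x<r^2$.

We use the following consequence of Observations~\ref{obs:round} and~\ref{obs:keep}.
\begin{itemize}
\item[($*$)] Suppose that a medium item $f$ fits together with an earlier medium item.
Then it fits together with the smallest medium item $y$ stored on its arrival.
So $f$ and $y$ are light and $f+y<r$; in particular, both are less than $r-a$.
\end{itemize}
Thus $e$ is light and $e<r-a$, and we are done unless $x\ge r-a$.
In that case, by ($*$), $x$ fits together with no earlier medium item.
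Let $f$ be the first medium item after $x$ that fits together with $x$; it arrives no later than $e$.
Let $y$ be given by ($*$) for $f$.
Then $y<r-a\le x$, so $y$ is not the item $x$.
Since $y$ arrived before $f$, it does not fit together with $x$, and so
\[
2r-1>y>1-x>1-r^2.
\]
By~\eqref{eq:c3}, we have $c\ge r$.
Hence a light item of size at least $y$ is in the buffer when the light item $e$ arrives, and Observation~\ref{obs:round} gives $e<r-y$.
As $r\le 3(1-r)$, we conclude that
\[
s(X)<r(1+r)-y\le3(1-r^2)-y<2y<2(r-a).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:alg}
If $a<r/2$ and some item is removed, then $W\ge2r(r-a)$.
\end{lemma}
\begin{proof}
Let $K$ be the set of medium items in $B_n$.
Just before the last removal, the buffer had size more than $R$.
The removed item and the small items contributed less than $r$ by Observation~\ref{obs:round}(i), and all the rest is in $K$.
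Hence $s(K)>c\ge r^2>a$, and $K\setminus\{a\}$ is nonempty.

If $K\setminus\{a\}$ is a single light item, then $K$ is a feasible pair.
By~\eqref{eq:c2} and $a>1-r$,
\[
W=s(K)\ge\max\{c,\,2(1-r)\}\ge2r(2r-1)>2r(r-a).
\]
Otherwise, $K\setminus\{a\}$ contains an item that is not light or two light items.
Either way it has a feasible subset $Y$ with $s(Y)\ge2r-1$.
Then $s(Y)+a>r$, and since no good set is at hand, $s(Y)+a>1$.
Therefore
\[
W>1-a=2r(r-a)+r(3-4r)+(2r-1)\bigl(a-(1-r)\bigr)\ge2r(r-a).\qedhere
\]
\end{proof}

The theorem now follows from the two lemmas.
\begin{proof}[Proof of Theorem~\ref{thm:prop_upper}]
We may assume that some item is removed.
It is medium and $a$ is kept, so the input has at least two medium items.
Let $\sigma$ be the total size of the small items, and let $U$ be the largest size of a feasible set of medium items of the input.
Then $\OPT(I)\le U+\sigma$, while $\ALG(I)\ge W+\sigma$ by Observations~\ref{obs:round}(i) and~\ref{obs:keep}.
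So it is enough to show $W\ge rU$.
\begin{description}
\item[Case 1:] Suppose that some two medium items fit together.
Lemma~\ref{lem:opt} gives $2a<2(r-a)$, that is, $a<r/2$.
Hence single medium items are also smaller than $2(r-a)$, and $U<2(r-a)$.
Lemma~\ref{lem:alg} gives $W\ge rU$.

\item[Case 2:] Suppose that no two medium items fit together.
Then $U<r$ is the size of the largest medium item, and every block is a single item.
If $U\ge r^2$, then $B_n$ contains a block, so $W\ge r^2>rU$.
If $U<r^2$, then $W\ge a>1-U>1-r^2\ge r^3>rU$, where we use $r^3+r^2\le\frac{63}{64}$.\qedhere
\end{description}
\end{proof}

\subsection{General \texorpdfstring{$R$}{R}}
Theorem~\ref{thm:gen_upper} applies to proportional inputs as well.
The following bound shows that its excess over $1$ is within a logarithmic factor of the best possible for such inputs too.

\begin{theorem}\label{thm:prop_any}
For $R\ge1$, the competitive ratio of the proportional\&removable problem is at least $1+1/\lceil2R\rceil$.
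\end{theorem}
\begin{proof}
Let $k\coloneqq\lceil2R\rceil+1$ and $0<\delta<1/k^2$.
Present $j/k+\delta$ for $j=1,\dots,k-1$.
Their total size exceeds $(k-1)/2\ge R$, so some item $j/k+\delta$ is lost.
Present $1-j/k-\delta$, which makes $\OPT(I)=1$.
Every set of items has size $i/k+t\delta$, where $i$ is the sum of the numerators and $-1\le t<k$.
If the set is feasible and $i\ge k$, then $i=k$ and $t\le0$, so it consists of the last item and the lost one.
Hence $\ALG(I)\le(k-1)/k+k\delta$.
Let $\delta\to0$.
\end{proof}

\end{document}
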